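# Interaction modulation retrieves quadratically long sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network can be steered through a sequence of stored patterns by a slow feedback that acts either on the inputs to its units or on their interactions. Herron, Sartori and Xue found in simulations that modulating the symmetric interactions supports much longer sequences than modulating the inputs. We prove that the two classes have different capacity exponents. With suitably tuned bias and gain, their model retrieves $N^2/(\ln N)^{20}$ random patterns with $N$ units. Modulating the asymmetric interactions as well gives order $N^2$ patterns with parameters independent of $N$, and rectifying the feedback gives exponentially many. These guarantees hold in continuous time, for every transition of an endlessly repeated sequence, for patterns of unequal activity, and under small adversarial perturbations. Conversely, at fixed relative noise, no choice of weights lets linear input modulation exceed order $N$ or linear interaction modulation exceed order $N^2$.

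## I. Introduction

Neural circuits, molecular machines and microbial communities often carry out a task by visiting a series of configurations in a fixed order. Each configuration must persist for a while and then give way to the correct successor. A slow internal feedback can supply this timing in two ways. It can push on the components directly, or it can change how they act on one another.

Herron, Sartori and Xue [1] called these alternatives *input modulation* and *interaction modulation*, and compared them in Hopfield networks [2]. They showed that the classical models of Sompolinsky and Kanter [3] and of Horn and Usher [4] modulate inputs. Their own model, which modulates the symmetric interactions (MSI), tolerated uneven pattern activities and retrieved much longer sequences. The simulations in their preprint did not determine how this length scales with network size. Is the advantage a constant factor, or does it grow with the network? Could better weights let input modulation catch up?

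Here we answer both questions. We prove that MSI attains capacity exponent two, while every noise-tolerant form of linear input modulation has exponent at most one. We also introduce a model whose capacity is within a constant factor of the best possible under linear feedback. Later theories of sequential retrieval assume orthogonal patterns [5], use synchronous discrete updates [6, 7], or treat one transition at a time [8]. Our results follow the full continuous dynamics with random patterns for all time.

## II. Pattern storage and feedback

The network has activities $s\in[0,1]^N$. We write $\langle x,y\rangle=N^{-1}\sum_i x_iy_i$ and $\|x\|=\langle x,x\rangle^{1/2}$.

It stores a cycle of $p$ patterns $\xi^\mu\in\{0,1\}^N$, with indices taken modulo $p$. All entries are independent, and $\xi_i^\mu$ has mean $a_\mu$. The activity levels $a_\mu$ form an arbitrary deterministic list in $[a_*,1-a_*]$, where $a_*>0$ is fixed. Define

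$$\eta_i^\mu=\xi_i^\mu-a_\mu,\qquad v_\mu=a_\mu(1-a_\mu),\qquad q_\mu(x)=\langle\eta^\mu,x\rangle .$$

The overlaps are $m^\mu=q_\mu(s)/v_\mu$. As in Ref. [1], the main units and the feedback units $c_\mu$ obey

$$\dot s=-s+F(h),\qquad h=W(c)s+V(c)+\zeta(t),\qquad \tau\dot c_\mu=-c_\mu+m^\mu. \tag{1}$$

Here $F(x)=1/(1+e^{-\beta x})$ acts entrywise. We have added a continuous perturbation $\zeta$, which may depend on the patterns and on the trajectory.

A *cue* is an initial state $s(0)$ with equilibrated feedback, $c_\mu(0)=m^\mu(0)$. From a cue, at all times,

$$c_\mu=q_\mu(y)/v_\mu,\qquad\text{where}\quad \tau\dot y=s-y,\quad y(0)=s(0). \tag{2}$$

The system therefore has only $2N$ independent dynamical variables, however large $p$ is.

We call the feedback *linear* if $W$ and $V$ are affine in $c$. Input modulation is the case of constant $W$.

## III. Models of interaction modulation

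We study three models with $V_i=-\theta$ and

$$W_{ij}(c)=\frac1N\sum_\mu\eta_i^{\mu+1}\left(\gamma_\mu\,\eta_j^{\mu+1}+\lambda\,\tilde\gamma_\mu\,\eta_j^{\mu}\right). \tag{3}$$

The gates $\gamma_\mu$ and $\tilde\gamma_\mu$ control the symmetric and asymmetric interactions, and are listed in Box 1. The first model is MSI as defined in Ref. [1], with each pattern centered by its own activity. The second modulates both interactions (MBI), combining the two mechanisms proposed there. The third also ignores very weak feedback.

The bias $\lambda$ sets the remaining parameters and the noise tolerance $\sigma$:

$$L=\ln(1/\lambda),\qquad \beta=L^2,\qquad |\theta|\le1/\beta,\qquad \varepsilon=L^{-7},\qquad \sigma=\lambda L^{-3}. \tag{4}$$

**Box 1. Models and guaranteed sequence lengths**

| Model | $\gamma_\mu$ | $\tilde\gamma_\mu$ | $p_{\max}$ |
|---|---|---|---|
| MSI [1] | $c_\mu$ | $1$ | $N/(\lambda^2L^{14})$ |
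| MBI | $c_\mu$ | $c_\mu$ | $N^2/L^{15}$ |
| Rectified MBI | $\max(c_\mu-\varepsilon,0)$ | $\max(c_\mu-\varepsilon,0)$ | $\exp(\lambda^3N)$ |

In each model the field is a superposition of patterns,

$$h=\sum_\nu u_\nu\eta^\nu-\theta+\zeta,\qquad u_\nu(s,y)=\gamma_{\nu-1}\,q_\nu(s)+\lambda\,\tilde\gamma_{\nu-1}\,q_{\nu-1}(s). \tag{5}$$

## IV. Retrieval of long sequences with variable activity

Set $H=\tau\ln(L^2/\ln^2L)$ and $H'=3\tau\ln\ln L$.

**Theorem 1.** *Fix $a_*\in(0,1/2]$ and $\tau\ge4$. There are constants $\lambda_0,C>0$, depending only on $a_*$ and $\tau$, with the following property. Take any model in Box 1 with parameters (4), and suppose that*

$$N\ge3,\qquad \frac{(\ln N)^3}{\sqrt N}\le\lambda\le\lambda_0,\qquad N\le p\le p_{\max}.$$

*With probability at least $1-C/N$, the following holds simultaneously for every starting pattern, relabeled $\xi^0$, every cue with $\|s(0)-\xi^0\|\le\sigma$, and every perturbation with $\sup_t\|\zeta(t)\|\le\sigma$.*

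*There are times $0<t_1<t_2<\cdots$, with $t_1\le H'$ and $H\le t_{\mu+1}-t_\mu\le H+H'$, such that*

$$\left\|s(t)-\xi^\mu-e^{-(t-t_\mu)}(\xi^{\mu-1}-\xi^\mu)\right\|\le C/L \tag{6}$$

*for all $\mu\ge1$ and all $t\in[t_\mu,t_{\mu+1}]$.*

The proof is in Appendices A and B. The network moves almost straight from each pattern to the next and spends a time close to $\tau\ln\beta$ on each. Errors do not accumulate over repeated cycles. One set of parameters serves every admissible list of activities, in any order.

At fixed small bias, the MSI guarantee is linear in $N$, with a prefactor $\lambda^{-2}$ up to logarithms. At $\lambda=(\ln N)^3/\sqrt N$ it is at least $N^2/(\ln N)^{20}$. For the other two models, a fixed $\lambda$ already gives quadratic and exponential lengths, with a noise tolerance independent of $N$.

The MSI result may seem surprising. The unmodulated asymmetric interactions give each unit a signal of order $\lambda$ and crosstalk of order $\lambda\sqrt{p/N}$. For $p\gg N$, the directional signal at a single unit is far below the noise.

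Informally, retrieval survives because the bias only has to choose a sign. While the network rests at $\xi^\mu$, the feedback makes the collective direction $\eta^{\mu+1}$ unstable. Fluctuations along that direction are averaged over all units and have size roughly $N^{-1/2}$. A bias slightly above this size selects the correct side, and the instability amplifies it. The crosstalk need only be small enough to leave the patterns intact, which requires $\lambda\sqrt{p/N}\ll1$ up to logarithms. Both conditions can be met until $p$ is nearly $N^2$.

## V. Limits on the dynamic storage capacity

We now allow any network with linear feedback, with coefficients chosen in full knowledge of the patterns. We require only that $\|Ws+V\|\le h_{\max}$ for all $s,y\in[0,1]^N$. The activation may be any Lipschitz function into $[0,1]$. The activation, $\tau$, and the numbers $0<\sigma\le h_{\max}$ are chosen before the patterns are drawn, and may depend on $N$ and $p$.

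Say that a network *weakly retrieves* the sequence if, from every cue $\xi^\mu$ and under every perturbation of size at most $\sigma$, the overlap $m^{\mu+1}$ reaches $1/2$ by time $e^{\sqrt N}$.

**Theorem 2.** *There is $C=C(a_*)$ such that for $N\ge C$, with probability at least $1-e^{-N}$, no network of the stated class weakly retrieves the sequence if*

$$p\ge\begin{cases}CN\ln(3h_{\max}/\sigma)&\text{for linear input modulation},\\ CN^2\ln(3h_{\max}/\sigma)&\text{for general linear feedback.}\end{cases}$$

*Proof.* By Eq. (2), the map $(s,y)\mapsto Ws+V$ lies in a fixed vector space. Its dimension is $d=N(2N+1)$ for input modulation and $d=N(N+1)^2$ in general. Give this space the norm $\max_{s,y}\|h(s,y)\|$. By comparing volumes, its ball of radius $h_{\max}$ has a $\sigma$-net with at most $(3h_{\max}/\sigma)^d$ elements.

Suppose a network weakly retrieves the sequence, and let $\hat h$ be a net element within $\sigma$ of its field. Every unperturbed trajectory of $\hat h$ is an admissibly perturbed trajectory of that network. Hence $\hat h$ makes all the transitions.

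Now fix $\hat h$, and let $v_*=a_*(1-a_*)$. Its trajectory from $\xi^\mu$ depends on no other pattern and satisfies $\|\dot s\|\le1$. A successful transition therefore gives $q_{\mu+1}(s)\ge v_*/4$ at some point of a time grid of spacing $v_*/4$. Given $\xi^1,\dots,\xi^\mu$ with $\mu<p$, Hoeffding's inequality bounds the probability of this by

$$(1+4e^{\sqrt N}/v_*)\,e^{-Nv_*^2/8}\le e^{-Nv_*^2/10}.$$

Revealing the patterns in order, the probability that some net element succeeds is at most $(3h_{\max}/\sigma)^d\,e^{-(p-1)Nv_*^2/10}$. This is at most $e^{-N}$ under the stated conditions. ∎

The MSI and MBI networks of Theorem 1 weakly retrieve their sequences. They also have $h_{\max}=O(1)$, by Lemma 2 below with $I=\emptyset$. The two theorems therefore give the following capacities.

| Relative noise $\sigma/h_{\max}$ | Linear input modulation | Linear interaction modulation |
|---|---|---|
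| Small constant | $O(N)$ | $\Theta(N^2)$, attained by MBI |
| $N^{-k}$, fixed $k\ge1$ | $O(N\ln N)$ | $N^{2+o(1)}$, attained already by MSI |

The middle column covers the Sompolinsky–Kanter and Horn–Usher models as formulated in Ref. [1], as well as any version of them with learned weights.

## VI. Discussion

Control of a synapse by a third unit was used for sequences by Dehaene, Changeux and Nadal [9]. Equations (2) and (3) show that linear interaction modulation creates three-body couplings, and the scale $N^2$ is familiar from static three-body memories [10, 11]. Suppressing crosstalk with a nonlinear function of the overlaps, as our rectified model does, is the idea behind dense associative memory [12].

For sequences, Chaudhry et al. [6] proved a lower bound of order $N^d/\ln N$ for synchronous updates of degree $d$. Mishima, Sakata and Mimura [7] obtained order $N^d$ with small errors by generating functional analysis. In these synchronous networks a clock advances the sequence, so there are no intermediate states to control. Reference [6] also estimates the capacity of a network with both symmetric and asymmetric terms, and finds that the lower of their two degrees sets the exponent. MSI escapes that restriction, since its asymmetric term has degree one.

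In continuous time, Betteti and coworkers [5] derived transition conditions for a network closely related to MSI. Their analysis uses orthogonal patterns, so that $p\le N$, and widely separated timescales. Karuvally et al. [8] estimated an exponential capacity for a softmax network from single-unit errors at one transition, assuming that earlier history is forgotten. The exponential rates estimated in Refs. [6, 8] are much larger than our $\lambda^3$, and we do not improve those rates. To our knowledge, however, Theorem 1 is the first proof that a continuous-time Hopfield network with slow feedback retrieves a superlinear number of random patterns from beginning to end.

Our proof combines the cavity idea [13] with chaining. We treat the amplitudes of recently visited patterns as arbitrary external controls and bound the fluctuations over all such controls at once. This avoids comparing two trajectories across an unstable transition. The split into large and small terms in Lemma 2 follows Kahn and Szemerédi [14], and Theorem 2 adapts a classical counting argument [15].

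The results are asymptotic. We have not optimized the constants or the powers of $L$, and they do not cover the sizes or the bias $\lambda=0.1$ simulated in Ref. [1]. The exact logarithmic factor for MSI and the full size of its basins remain open.

## VII. Conclusion

The advantage of interaction modulation grows with the size of the system. A linear feedback acting on inputs is limited to essentially linear sequence length, while the same feedback acting on interactions reaches quadratic length with Hebbian weights. In MSI, the feedback creates an instability toward the next configuration, so a very weak directional signal is enough to select it. Other systems with adjustable interactions may be able to order their transitions in the same way.

## References

1. L. Herron, P. Sartori and B. Xue, *Robust retrieval of dynamic sequences through interaction modulation*, arXiv:2211.17152 (2022); PRX Life **1**, 023012 (2023).
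2. J. J. Hopfield, Proc. Natl. Acad. Sci. USA **79**, 2554 (1982).
3. H. Sompolinsky and I. Kanter, Phys. Rev. Lett. **57**, 2861 (1986).
4. D. Horn and M. Usher, Phys. Rev. A **40**, 1036 (1989).
5. S. Betteti, G. Baggio and S. Zampieri, arXiv:2603.03201 (2026); S. Betteti, M. Martin, M. G. Pedersen, S. Zampieri and G. Baggio, arXiv:2611.09995 (2026).
6. H. T. Chaudhry, J. A. Zavatone-Veth, D. Krotov and C. Pehlevan, arXiv:2306.04532 (2023).
7. M. Mishima, A. Sakata and K. Mimura, arXiv:2609.13987 (2026).
8. A. Karuvally, P. Lertsaroj, T. J. Sejnowski and H. T. Siegelmann, arXiv:2510.24965 (2025).
9. S. Dehaene, J.-P. Changeux and J.-P. Nadal, Proc. Natl. Acad. Sci. USA **84**, 2727 (1987).
10. P. Baldi and S. S. Venkatesh, Phys. Rev. Lett. **58**, 913 (1987).
11. C. M. Newman, Neural Networks **1**, 223 (1988).
12. D. Krotov and J. J. Hopfield, arXiv:1606.01164 (2016); M. Demircigil, J. Heusel, M. Löwe, S. Upgang and F. Vermet, arXiv:1702.01929 (2017).
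13. M. Mézard, G. Parisi and M. A. Virasoro, *Spin Glass Theory and Beyond* (World Scientific, 1987).
14. J. Friedman, J. Kahn and E. Szemerédi, Proc. 21st ACM STOC, 587 (1989).
15. Y. Abu-Mostafa and J. St. Jacques, IEEE Trans. Inf. Theory **31**, 461 (1985).
16. R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018), Chapters 2, 4 and 8.

## Appendix A: Estimates for random patterns

Constants, including those in $\lesssim$ and $\gtrsim$, depend only on $a_*$ and $\tau$. The symbols $o(\cdot)$ and $\ll$ refer to $L\to\infty$, uniformly in the other parameters. We take $\lambda_0$ small, so that $L$ is large.

Put $b=\lambda/L$. The hypotheses of Theorem 1 give $N\ge e^{2L}$ and $\ln p\ll Nb^2$. In both linear models they also give $p\le N^2/L^{15}$.

We use four standard facts [16].

- **Hoeffding.** For fixed $x$, $\Pr(|q_\nu(x)|>k)\le2e^{-2Nk^2/\|x\|^2}$.
- **Bernstein.** A sum of independent centered variables bounded by $K$, with total variance $\Sigma^2$, exceeds $C(\Sigma\sqrt k+Kk)$ in modulus with probability at most $2e^{-k}$. For $n$ variables of subexponential norm at most $K$, this holds with $\Sigma=K\sqrt n$.
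- **Matrix norm.** An $n\times N$ matrix with $n\le N$ and independent centered entries in $[-1,1]$ has operator norm at most $C\sqrt N$, except with probability $2e^{-N}$.
- **Dudley.** If a fixed set $\mathcal A\subset[0,1]^N$ has covering numbers $\mathcal N(r)$ in $\|\cdot\|$, then, except with probability $4e^{-k}$,
$$\sup_{x\in\mathcal A}|q_\nu(x)|\lesssim N^{-1/2}\Big(\int_0^1\sqrt{\ln\mathcal N(r)}\,dr+\sqrt k\Big).$$

The conclusions of the next three lemmas hold together with probability at least $1-C/N$.

### 1. Overlaps between patterns

For each $\mu$, the values of $(\xi_i^\mu,\xi_i^{\mu+1})$ divide the units into four *classes*.

**Lemma 1.** *For every $\mu$:*

1. *Each class has at least $a_*^2N/2$ units.*
2. *$|q_\mu(\xi^\mu)-v_\mu|\le b$, and $|q_\nu(\xi^\mu)|,|q_\nu(\eta^\mu)|\le b$ for $\nu\ne\mu$.*
3. *$|q_\nu(x)|\le b$ for $\nu\ne\mu,\mu+1$ and every $x\in[0,1]^N$ that is constant on each class.*

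*Proof.* For the last claim it suffices to bound the overlaps of the four class indicators by $b/4$. There are $O(p^2)$ conditions in all. By Hoeffding's inequality, each fails with probability at most $2e^{-Nb^2/C}$. ∎

### 2. Crosstalk

Let $I$ be empty or a block of consecutive indices. Define

$$Z_I(x,y)=\sum_{\nu\notin I}u_\nu(x,y)\,\eta^\nu,\qquad M_I(x)=\max_{\nu\notin I}|q_\nu(x)|,\qquad M'_I(y)=\max_{\nu\notin I}|q_{\nu-1}(y)|.$$

The crosstalk $Z_I$ is linear in $x$.

**Lemma 2.** *For all $I$, all $x\in\mathbb R^N$ and all $y,y'\in[0,1]^N$,*

$$\|Z_I(x,y)\|\lesssim\big(\varepsilon+M'_I(y)\big)\|x\|, \tag{A1}$$

$$\|Z_I(x,y)-Z_I(x,y')\|\lesssim\big(\varepsilon\|x\|+M_I(x)\big)\|y-y'\|. \tag{A2}$$

*Proof for the linear models.* The symmetric interactions contribute to $\langle z,Z_I(x,y)\rangle$ the trilinear form

$$T(z,x,y)=\sum_{\nu\notin I}q_\nu(z)\,q_\nu(x)\,q_{\nu-1}(y)/v_{\nu-1}.$$

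Take $z,x,y$ in the unit ball. The matrix norm bound and a union bound over index sets $S$ give

$$\sum_{\nu\in S}q_\nu(x)^2\lesssim\|x\|^2\qquad\text{for all }x\text{ and all }|S|\le N^{9/10}. \tag{A3}$$

Call a term of $T$ *large* if one of its three overlaps exceeds $N^{-2/5}$ in modulus. By (A3), there are $O(N^{4/5})$ large terms. Bound one factor by its maximum, and apply Cauchy–Schwarz and (A3) to the other two. The large terms then contribute at most $C\min\{M_I(x),M_I'(y)\}$.

For fixed $z,x,y$, each term has mean zero and second moment $O(N^{-3})$. Replacing it by zero when it is large makes it $O(N^{-6/5})$ and shifts its mean by $O(e^{-2N^{1/5}})$. Each term involves only two consecutive patterns, so the terms split into three families, each consisting of independent variables. Bernstein's inequality with $k=4N\ln(3/\varepsilon)$ bounds the sum of the truncated terms by

$$C\big(\sqrt{pk/N^3}+kN^{-6/5}+pe^{-2N^{1/5}}\big)\lesssim\varepsilon,$$

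except with probability $6e^{-k}$. Take a union bound over the at most $p^2+1$ sets $I$ and over all triples from an $\varepsilon$-net of the ball of size at most $(3/\varepsilon)^N$. On the net,

$$|T(z,x,y)|\lesssim\varepsilon+\min\{M_I(x),M'_I(y)\}. \tag{A4}$$

By trilinearity, the norm of $T$ satisfies $\|T\|\le C+3\varepsilon\|T\|$, so $\|T\|\lesssim1$. Moving to the nearest net points therefore changes both sides of (A4) by $O(\varepsilon)$. Thus (A4) holds on the whole ball. Homogeneity gives (A1) and (A2) for the symmetric part.

In MBI, the asymmetric part is $\lambda\sum_{\nu\notin I}q_\nu(z)q_{\nu-1}(x)q_{\nu-1}(y)/v_{\nu-1}$. Its terms also have mean zero, and the same argument bounds its norm by $C\lambda\le\varepsilon$.

In MSI, the asymmetric part is $\lambda\sum_{\nu\notin I}q_\nu(z)q_{\nu-1}(x)$, which does not depend on $y$. The products are centered and have subexponential norm $O(1/N)$. Apply Bernstein's inequality to the three families, with $k=CN$, on a $1/4$-net. Since $p\ge N$, the norm is at most $C\lambda\sqrt{p/N}\lesssim\varepsilon$.

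*Proof for the rectified model.* By Lemma 1, the Gram matrix of any set $S$ of at most $1/b$ centered patterns has norm at most 2. Hence

$$\sum_{\nu\in S}q_\nu(x)^2\le2\|x\|^2,\qquad \Big\|\sum_{\nu\in S}\alpha_\nu\eta^\nu\Big\|^2\le2\sum_{\nu\in S}\alpha_\nu^2 .$$

The first inequality shows that only $O(\varepsilon^{-2})\ll1/b$ gates are nonzero at $y$ or $y'$. Apply both inequalities to the corresponding indices. Then $|\gamma_\nu(y)|\lesssim|q_\nu(y)|$ gives (A1), and $|\gamma_\nu(y)-\gamma_\nu(y')|\lesssim|q_\nu(y-y')|$ gives (A2). ∎

### 3. A network with one pattern removed

Put $\rho=L^{-9/2}$. Fix $\mu$, and let $I=I_\mu=\{\mu-\lceil L\rceil,\dots,\mu+2\}$. Define the closed convex set

$$\mathcal K_\mu=\{(x,y)\in[0,1]^{2N}:M_I(x)\le2\rho,\ M'_I(y)\le2\rho\}.$$

Let $\hat Z$ be $Z_I$ composed with the Euclidean projection onto $\mathcal K_\mu$. This map does not involve $\xi^{\mu+1}$. By Lemma 2, it is $C\rho$-Lipschitz.

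Along any true trajectory we have $|\dot s_i|,|\dot y_i|\le1$, so every $u_\nu(t)$ is bounded by a constant $C_1$ and is $C_1$-Lipschitz. Call a family $U=(U_\nu)$ of functions with these two properties a *control*. For $0\le t\le5\tau L$, define the cavity network by

$$\dot{\hat s}=\hat f-\hat s,\qquad \tau\dot{\hat y}=\hat s-\hat y,\qquad \hat f=F\Big(\sum_{\nu\in I\setminus\{\mu+1\}}U_\nu(t)\,\eta^\nu+\hat Z(\hat s,\hat y)-\theta\Big),$$

with $\hat s(0)=\hat y(0)=\xi^{\nu_0}$ for some $\nu_0\ne\mu+1$.

**Lemma 3.** *For all $\mu$, $\nu_0$, controls and times, $|q_{\mu+1}(\hat f(t))|\lesssim\lambda L^{-1/2}$.*

*Proof.* Condition on all patterns except $\xi^{\mu+1}$, and suppose that $\hat Z$ is $C\rho$-Lipschitz. This property depends only on the conditioned patterns.

Compare two controls with the same $\nu_0$. The differences in $\hat s$ and $\hat y$ are bounded by the supremum of the difference in $\hat f$. Since $F$ is $\beta$-Lipschitz and $\beta\rho\ll1$, the contribution of $\hat Z$ can be absorbed. Using also the Lipschitz bounds in time, we get

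$$\|\hat f(t;U)-\hat f(t';U')\|\lesssim\beta L\Big(|t-t'|+\max_\nu\sup|U_\nu-U'_\nu|\Big).$$

Piecewise linear approximation on a grid covers each of the $O(L)$ control functions to precision $r\le1$ with $e^{CL/r}$ choices. The set of all outputs $\hat f(t;U)$ therefore has $\ln\mathcal N(r)\lesssim\beta L^3/r=L^5/r$.

This set is independent of $\xi^{\mu+1}$. Dudley's bound with $k=3\ln p$, and a union bound over $\mu$ and $\nu_0$, give

$$|q_{\mu+1}(\hat f)|\lesssim\frac{L^{5/2}+\sqrt{\ln p}}{\sqrt N}\lesssim\lambda L^{-1/2}.\qquad∎$$

Because the bound holds for all controls at once, we may use controls that depend on $\xi^{\mu+1}$.

## Appendix B: Proof of Theorem 1

Assume the conclusions of Lemmas 1–3. The rest of the argument is deterministic. Set

$$\ell=L^{-3/2},\qquad \ell'=e^{-H/\tau}=L^{-2}\ln^2L,\qquad \delta=L^{-3/4}.$$

These scales satisfy

$$\beta\varepsilon,\ \ell'^3\ll\rho\ll\ell'^2\ll1/\beta\ll\ell'\ll\ell,\qquad \beta^2\rho=L^{-1/2},\qquad \beta\ell\delta=L^{-1/4}.$$

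Moreover, $\lambda$, $b$, $\sigma$, $\ell'^2\rho$ and $e^{-H}$ are all at most $\varepsilon$. The last of these bounds uses $\tau\ge4$.

From $F'=\beta F(1-F)$ we have $|(\ln F')'|\le\beta$. Consequently, for $\xi\in\{0,1\}$,

$$|F(x+z)-F(x)|\le e\beta|z|\,|F(x)-\xi|\qquad\text{if }\beta|z|\le1, \tag{B1}$$

$$|F(x+z)-F(x)|\ge\beta^{-1}F'(x)\,(1-e^{-\beta|z|})\qquad\text{for all }z. \tag{B2}$$

### 1. Stages and the reference trajectory

Stage $\mu$ consists of a *hold* $[t_\mu,t'_\mu]$, where $t'_\mu=t_\mu+H$, followed by an *escape* $[t'_\mu,t_{\mu+1}]$. The escape ends when $q_{\mu+1}(s)$ first reaches $\ell$. By convention, hold 0 is $(-\infty,0]$ and $t_0'=0$.

Write $f=F(h)$, and define a reference output using the true amplitudes $u_\nu$:

$$\bar f=\begin{cases}\xi^\mu&\text{in hold }\mu,\\ F(u_\mu\eta^\mu+u_{\mu+1}\eta^{\mu+1}-\theta)&\text{in escape }\mu.\end{cases}$$

Let $\dot{\bar s}=\bar f-\bar s$ and $\tau\dot{\bar y}=\bar s-\bar y$, with $\bar s=\bar y=\xi^0$ for $t\le0$. In stage $\mu$, put $E=\max_i|\bar f_i-\xi_i^\mu|$, which vanishes during holds. In escape $\mu$, put

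$$w=q_{\mu+1}(s)+\lambda v_\mu/2,$$

and let $w^*$ be its running maximum since $t'_\mu$.

We show that three conditions hold forever:

- **(H1)** $\|s-\bar s\|\le\rho$.
- **(H2)** Every escape, complete or not, has lasted at most $H'$ and has $\int E\,dt\le\delta$.
- **(H3)** During escape $\mu$, $w\ge\max(\lambda v_\mu/4,\ L^{-1/4}w^*)$.

They hold strictly at $t=0$, because $\sigma\ll\rho$ and $|q_1(s(0))|\le b+\sigma\ll\lambda$. We assume that they hold up to some time and prove that they then hold strictly.

### 2. Consequences of the three conditions

Condition (H1) gives $\|y-\bar y\|\le\rho$. Escapes are separated by time $H$, so (H2) gives

$$\int_0^te^{-(t-t')/2}E(t')\,dt'\le2\delta. \tag{B3}$$

The variables $\bar s$ and $\bar y$ are averages of past values of $\bar f$, with kernels $e^{-t}$ and $(e^{-t/\tau}-e^{-t})/(\tau-1)$.

Call pattern $\nu$ *active* during escape $\nu-1$ and stage $\nu$, on every lap of the cycle. At other times, Lemma 1 gives $|q_\nu(\bar f)|\le b$. If the pattern has been inactive for a time $\Delta$, then

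$$|q_\nu(\bar s)|\le b+e^{-\Delta},\qquad |q_\nu(\bar y)|\le b+2e^{-\Delta/\tau}. \tag{B4}$$

The corresponding overlaps of $s$ and $y$ differ from these by at most $\rho$.

During escape $\mu$, the same kernels give $\|\bar s-\xi^\mu\|,\|\bar y-\xi^\mu\|\le2\ell'+\delta$. Combining this with (H3), (B4) and the definition of $t_{\mu+1}$, we have in that escape

$$\gamma_\mu,\tilde\gamma_\mu=1+o(1),\qquad q_\mu(s)=v_\mu+o(1),\qquad |q_{\mu+1}(s)|,\ |c_{\mu+1}|\lesssim\ell. \tag{B5}$$

Now take $I=\{\mu-1,\mu,\mu+1\}$ in hold $\mu$ and $I=\{\mu,\mu+1,\mu+2\}$ in escape $\mu$. The patterns entering $M_I$ have been inactive for at least $H$, and those entering $M'_I$ for at least $2H$. Thus $M_I(\bar s)\le2\varepsilon$ and $M'_I(y)\lesssim\ell'^2$. Lemma 2 gives

$$\|Z_I(s,y)\|\le\|Z_I(\bar s,0)\|+\|Z_I(\bar s,y)-Z_I(\bar s,0)\|+\|Z_I(s-\bar s,y)\|\lesssim\varepsilon. \tag{B6}$$

### 3. The network follows the reference

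Let $\mu\ge1$ and $r=t-t_\mu$. During the hold,

$$q_\mu(s)\ge\ell e^{-r}+v_\mu(1-e^{-r})-3\rho\gtrsim\ell+\min(r,1).$$

Both $q_{\mu-1}(\bar s)$ and $q_{\mu-1}(\bar y)$ equal $v_{\mu-1}+o(1)$ at $t_\mu$, and $q_{\mu-1}(\bar f)\ge-b$ during stage $\mu$. Throughout that stage, therefore,

$$\gamma_{\mu-1}\ge\tfrac12e^{-r/\tau}-C\rho. \tag{B7}$$

In the hold we have $e^{-r/\tau}\ge\ell'$, so

$$u_\mu\gtrsim e^{-r/\tau}\big(\ell+\min(r,1)\big)\gtrsim\ell'.$$

By (B4), $|u_{\mu-1}|\lesssim\ell'e^{-r/\tau}+\rho$ and $|u_{\mu+1}|\lesssim\rho$. These two amplitudes and $\theta$ are all $o(u_\mu)$. Each entry of $h-Z_I-\zeta$ thus has the sign of $\eta_i^\mu$ and modulus at least $\ell'/C$. With (B6), this gives

$$\|f-\bar f\|\le e^{-\beta\ell'/C}+C\beta\varepsilon\lesssim\beta\varepsilon.$$

During escape $\mu\ge0$, the true and reference fields differ by $u_{\mu+2}\eta^{\mu+2}+Z_I+\zeta$. Equations (B4) and (B5) give $|u_{\mu+2}|\lesssim\ell\rho$. Apply (B1) to this term and the Lipschitz bound to the others. In both holds and escapes we obtain

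$$\|f-\bar f\|\lesssim\beta\varepsilon+\beta\ell\rho E. \tag{B8}$$

Integrating and using (B3) yields $\|s-\bar s\|\lesssim\sigma+\beta\varepsilon+\beta\ell\rho\delta\ll\rho$. Hence (H1) is strict.

### 4. Fluctuations along the next pattern

Fix $\mu$, and write $q=q_{\mu+1}(s)$, $u=u_{\mu+1}$ and $g=h-u\eta^{\mu+1}$. Then

$$\dot q=-q+G+R,\qquad G=q_{\mu+1}\big(f-F(g)\big),\qquad R=q_{\mu+1}\big(F(g)\big). \tag{B9}$$

Consider times from $t_*=\max(0,t'_\mu-4\tau L)$ through escape $\mu$. This interval has length at most $5\tau L$ and meets $O(L/\ln L)$ stages. For $I=I_\mu$, every pattern entering $M_I$ or $M'_I$ has therefore been inactive for at least $3H$ at each of these times. By (B4), $(s,y)\in\mathcal K_\mu$, and so $Z_I(s,y)=\hat Z(s,y)$.

Start the cavity network at time $t_*$ from the pattern of the current stage, with controls $U_\nu=u_\nu$. The initial errors in $s$ and $y$ are at most $\omega_0$, where $\omega_0=\sigma$ if $t_*=0$ and $\omega_0=1$ otherwise. Define

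$$\omega(t)=\omega_0e^{-(t-t_*)/(2\tau)},\qquad [x]_t=\sup_{t_*\le t'\le t}e^{-(t-t')/(2\tau)}\|x(t')\|,$$

using the modulus for scalars. Note that $\omega(t)\le\sigma$ for $t\ge t'_\mu$.

Let $D=\|s-\hat s\|+\|y-\hat y\|$. Integrating the two linear filters gives $[D]_t\lesssim\omega(t)+[f-\hat f]_t$. Also,

$$\|F(g)-\hat f\|\le C\beta\rho D+\beta\sigma,\qquad \|f-F(g)\|\le\beta|u|.$$

Since $\beta\rho\ll1$, it follows that $[D]_t\lesssim\omega(t)+\beta\sigma+\beta[u]_t$. Lemma 3 and $\beta^2\rho=L^{-1/2}$ now give

$$|R(t)|\le|q_{\mu+1}(\hat f)|+\|F(g)-\hat f\|\lesssim L^{-1/2}\big(\lambda+[u]_t\big)+\omega(t). \tag{B10}$$

We next show that $q$ is much smaller than the bias when the escape begins. For $t_*\le t\le t'_\mu$, Eq. (B4) gives $|u|\lesssim\rho\ll1/\beta$. Apply (B1) with the pattern of the current stage, and use (B8), to get

$$|G|\lesssim\beta|u|\,(\beta\varepsilon+E).$$

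We always have $|u|\lesssim|q|+\lambda$. During the earlier escapes in this interval, (B4) and (B5) give $|c_\mu|,|q_\mu(s)|\lesssim\ell$, so there $|u|\lesssim\ell(|q|+\lambda)$. Since $E$ vanishes during holds,

$$|G|\lesssim(\beta^2\varepsilon+\beta\ell E)(|q|+\lambda).$$

Integrate (B9) from $|q(t_*)|\le b+\omega_0$. For $t'\le t$, the quantities $|q(t')|$, $[u]_{t'}$ and $\omega(t')$ are at most $e^{(t-t')/2}$ times $[q]_t$, $[u]_t$ and $\omega(t)$, respectively. Equations (B3) and (B10) therefore give

$$|q(t)|\lesssim b+\omega(t)+L^{-1/4}\big([q]_t+\lambda\big).$$

Taking the weighted supremum gives the same bound for $[q]_t$. Absorbing the term $L^{-1/4}[q]_t$, we conclude that

$$[q]_{t'_\mu}\ll\lambda,\qquad [u]_{t'_\mu}\lesssim\lambda. \tag{B11}$$

This used the three conditions only before $t'_\mu$. Each escape thus starts with $w=(1/2+o(1))\lambda v_\mu$, so (H3) holds strictly at its start.

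### 5. The escape

During escape $\mu$, Eq. (B5) and (H3) give $w/2\le u\le4w$. In particular $u>0$, and monotonicity of $F$ gives

$$G=\frac1N\sum_i|\eta_i^{\mu+1}|\,\big|F(g_i+u\eta_i^{\mu+1})-F(g_i)\big|\ge0. \tag{B12}$$

By (B10), (B11) and (H3), $|R|\lesssim L^{-1/2}(\lambda+w^*)\lesssim L^{-1/4}w$. Hence

$$\dot w\ge-\tfrac32w+\tfrac12\lambda v_\mu+G. \tag{B13}$$

It follows that $w\ge\lambda v_\mu/3$ and $w\ge e^{-3H'/2}w^*=(\ln L)^{-9\tau/2}w^*$. Thus (H3) is strict.

To prove (H2), we show that any loss of the current pattern forces the next one to grow. Put

$$\bar g=u_\mu\eta^\mu-\theta,\qquad \Gamma_i=|\bar f_i-F(\bar g_i)|.$$

Equation (B6) and the bound on $u_{\mu+2}$ give $\|g-\bar g\|\lesssim\ell\rho\ll1/\beta$. So all but $o(N)$ units have $\beta|g_i-\bar g_i|\le1$. For these units, $|(\ln F')'|\le\beta$ shows that the increment of $F$ in (B12) is at least $\Gamma_i/e$. Since $\Gamma_i$ is constant on each class, and each class has at least $a_*^2N/2$ units, we get $G\gtrsim\max_i\Gamma_i$.

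By (B7), or by (B4) when $\mu=0$, we have $u_\mu\ge-C\rho$. Hence $(2\xi_i^\mu-1)\bar g_i\ge-2/\beta$, which implies $F'(\bar g_i)\gtrsim\beta|F(\bar g_i)-\xi_i^\mu|$. Equation (B2) then gives

$$\Gamma_i\gtrsim\min(\beta w,1)\,|F(\bar g_i)-\xi_i^\mu|.$$

Since $|\bar f_i-\xi_i^\mu|\le\Gamma_i+|F(\bar g_i)-\xi_i^\mu|$, we obtain

$$G\gtrsim\min(\beta w,1)\,E. \tag{B14}$$

Insert (B14) into (B13), divide by $\min(\beta w,1)$, and integrate over the elapsed part of the escape. Because $\lambda v_\mu/4\le w\le2\ell$,

$$\int E\,dt\lesssim\int_{\lambda v_\mu/4}^{2\ell}\frac{dw}{\min(\beta w,1)}+\ell H'\lesssim\frac L\beta+\ell+\ell H'\lesssim\frac1L\ll\delta. \tag{B15}$$

It remains to bound the duration. Once the escape has lasted $2\tau\ln\ln L$, pattern $\mu-1$ has been inactive for at least $H+2\tau\ln\ln L=\tau\ln\beta$. From then on, (B4) gives $|u_\mu|\lesssim1/\beta$. Since $u>0$, every unit with $\xi_i^\mu=0$ and $\xi_i^{\mu+1}=1$ has

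$$\bar f_i\ge F(-C/\beta)\gtrsim1.$$

Thus $E\gtrsim1$, and by (B15) the escape ends within a further time $O(1/L)$. Its total duration is less than $H'$, so (H2) is strict.

### 6. Completion of the proof

All three conditions are strict whenever they have held up to the present, including at the start of each new escape. Stages cannot accumulate in finite time, because every hold lasts $H$. By continuity, the conditions hold for all $t\ge0$. This gives the stated bounds on the times $t_\mu$.

Finally, (B15) gives $\|\bar s(t_\mu)-\xi^{\mu-1}\|\le e^{-H}+C/L$. During stage $\mu$,

$$\bar s(t)-\xi^\mu=e^{-(t-t_\mu)}\big(\bar s(t_\mu)-\xi^\mu\big)+\int_{t_\mu}^te^{-(t-t')}\big(\bar f(t')-\xi^\mu\big)\,dt'.$$

The integral has norm $O(1/L)$ by (B15), and $\|s-\bar s\|\le\rho$ by (H1). This proves Eq. (6). ∎
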